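\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\P{\mathbb P}
\def\cH{\mathcal H}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\fM{\mathfrak M}\def\fs{\mathfrak s}\def\u{\mathbf u}
\def\ov{\overline}\def\wt{\widetilde}\def\dbar{\bar\partial}\def\lra{\longrightarrow}
\def\st{\mathrm{st}}\def\reg{\mathrm{reg}}\def\GW{\mathrm{GW}}\def\Aut{\mathrm{Aut}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\lr#1{\langle#1\rangle}

\begin{document}

\title{Real Ruan-Tian Cycles without Positivity Assumptions}
\author{Claude}
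\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zinger showed that real Ruan-Tian perturbations define real Gromov-Witten invariants if the target has odd complex dimension and satisfies a real strengthening of semi-positivity. We remove both assumptions. For an arbitrary compact real-oriented target, we add marked points and constrain them by a section of a tautological bundle, which forces all domains to be stable. For a target which is semi-positive in the usual sense, such as a real quintic threefold, the original perturbations suffice with no additional points. The resulting cycle is then not a pseudocycle in general, as we show for every real symplectic sixfold containing a suitable real sphere.
\end{abstract}

\tableofcontents

\section{Introduction}

Ruan and Tian \cite{RT1,RT2} defined the Gromov-Witten (GW-) invariants of a semi-positive symplectic manifold by counting solutions of an inhomogeneous equation $\dbar_Ju=\nu$. Zinger \cite{Z} adapted their perturbations to the real GW-theory of Georgieva and Zinger \cite{GZ}. His main result, \cite[Theorem~3.3]{Z}, makes the moduli space of real $(J,\nu)$-maps into a pseudocycle under two restrictions on the target. This paper removes both.

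Let $(X,\omega)$ be a compact symplectic $2n$-manifold and $\phi$ an involution on $X$ with $\phi^*\omega=-\omega$. A \textsf{real orientation} on $(X,\omega,\phi)$ \cite[Definition~1.2]{GZ} consists of a complex line bundle $L_0$ with a conjugation lifting~$\phi$, a homotopy class of real isomorphisms $\Lambda^{\rm top}_\C TX\approx L_0^{\otimes2}$, and a compatible spin structure on the sum of $TX^\phi$ with two copies of the real part of~$L_0^*$. Its existence implies that $c_1(X)$ is even.

\begin{dfn}
The manifold $(X,\omega)$ is \textsf{semi-positive} if no spherical class $A$ satisfies $\omega(A)>0$ and $3-n\le c_1(A)<0$.
\end{dfn}

The theorem of \cite{Z} requires $n$ to be odd and $(X,\omega)$ to be semi-positive, and it imposes further inequalities on the classes of real spheres \cite[Definition~1.2]{Z}. For $n\ge2$, these forbid a real sphere with real points, positive area, and $c_1=0$. They therefore exclude a quintic threefold containing a real line, one of the motivating examples of the subject. We prove the following.
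\begin{itemize}[leftmargin=*]
\item Real Ruan-Tian perturbations define real GW-classes for \emph{every} compact real-oriented target, in every dimension and genus (Theorem~\ref{gen_thm}). The cycle consists of real $(J,\nu)$-maps with additional marked points, cut out by a section of an explicit vector bundle. For even~$n$, the classes live on a double cover of the usual space.
\item If $(X,\omega)$ is semi-positive, the moduli spaces of \cite{Z} already represent these classes (Theorem~\ref{sp_thm}). No condition on real spheres is needed. This covers all real-oriented targets with $c_1=0$ and all those with $n=2,3,4$; the case $n=4$ uses that $c_1$ is even.
\item In the latter generality, the pseudocycle assertion of \cite[Theorem~3.3]{Z} is false (Theorem~\ref{wall_thm}). For an open set of perturbations on the real Fermat quintic, smooth curves accumulate at doubly covered bubbles in codimension one.
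\end{itemize}
Thus some condition on real spheres is necessary for the pseudocycle property, but none is necessary for the homology class or for the curve counts. Definition~\ref{rep_dfn} gives the notion of cycle that survives.

Real GW-invariants without positivity are obtained in \cite[Theorem~1.4]{GZ}, for odd~$n$, from Kuranishi structures. We use no such structures. We characterize our invariants by three standard properties (Proposition~\ref{vir_prp}), so they agree with those of any construction known to have these properties. We do not verify the properties for other constructions, and we do not treat real marked points.

In the complex setting, Cieliebak and Mohnke \cite{CM} removed semi-positivity in genus~0 by marking the intersections with a Donaldson hypersurface. Gerstenberger \cite{Ge} and Ionel and Parker \cite{IP1} pursued this idea in higher genus; the main theorem of \cite{IP1} is stated for $g\le1$ or $\dim X\ge12$. We take from these papers the strategy of stabilizing domains by marked points. From \cite{IP1,IP2} we take the use of \v{C}ech continuity and the axiomatic viewpoint; Georgieva and Ionel \cite{GI} applied this method to real maps into curves. Hirschi \cite{Hi} compared the complex Ruan-Tian invariants with virtual ones.

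Our replacement for the hypersurface is topological. Let $\cL$ be a line bundle of total degree~$\ell$ and of nonnegative degree on each component of a nodal curve. As with the tautological bundle on the Hilbert scheme of points, the class
\[\prod_{i=1}^\ell c_1\big(\cL(-z_1-\dots-z_{i-1})|_{z_i}\big)\]
has degree $\ell!$ and detects only those configurations in which each component carries as many points as its $\cL$-degree. A Lusternik-Schnirelmann argument shows that a product of enough copies of this class is supported on stable domains. The neck estimate behind Theorem~\ref{wall_thm} is in the spirit of the analysis of ghost bubbles in \cite{Z2,ES}.

Section~\ref{not_sec} fixes the notation and lists the analytic facts we quote. Section~\ref{main_sec} states the theorems and deduces the first two from three propositions. Two of the propositions are proved in Section~\ref{stab_sec}. Section~\ref{mc_sec} proves the third and Theorem~\ref{wall_thm}.

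\section{Terminology and notation}\label{not_sec}

Fix $g,l\ge0$ with $g+l\ge2$ and $B\in H_2(X;\Z)$. For a finite set $I$, let
\[d=c_1(B)+(n-3)(1-g)+2l,\qquad d_I=d+2|I|.\]
Cohomology is \v{C}ech cohomology, with rational coefficients unless stated otherwise. We write $H_c^*$ for compact supports and $H^{\rm BM}_*$ for the dual Borel-Moore (Steenrod) homology; see \cite{Ma} or \cite[Section~1]{IP2}. The dimension of a compact set is its covering dimension. A compact subset of an orbifold has dimension at most~$k$ if it is covered by countably many smooth images of manifolds of dimension at most~$k$.

\subsection{Moduli spaces of real curves}

A \textsf{cover} is a finite surjective morphism $p\colon\wt\cM\to\ov\cM_{g,2l}$ of constant degree from a normal projective variety to the Deligne-Mumford stack, which is \'etale over the smooth curves. The covers of \cite{BP} used in \cite{Z} are of this kind. Let $\R\ov\cM_{g,l+I}$ be the moduli of stable real curves with $l$ conjugate pairs of marked points and further pairs $z_i^\pm$, $i\in I$. Set
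\[S_I=\wt\cM\times_{\ov\cM_{g,2l}}\R\ov\cM_{g,l+I},\]
and let $U_I\to S_I$ be its family of real curves. For $I'\subset I$ there is a contraction $U_I\to U_{I'}$.

The space $S_I$ is compact, and its points have no automorphisms. The curves with $e$ nodes form a manifold of dimension $3g-3+2l+2|I|-e$. Near a one-nodal curve, $S_I$ is the product of this manifold with a neighborhood of~$0$ in
\begin{equation}\label{book_e}
\{\zeta\in\C:\ \zeta^m\in\R\}.
\end{equation}
Here $m$ is a ramification index and $\zeta^m$ is the smoothing parameter of the node. The set \eqref{book_e} has $m$ rays with $\zeta^m>0$ and $m$ rays with $\zeta^m<0$.

If $n$ is odd, let $Y$ be the topological space underlying $\R\ov\cM_{g,l}\times X^l$. If $n$ is even, we first replace $\R\ov\cM_{g,l}$ by the orientation double cover of the determinant line of the standard real operator $\dbar_\C$. In that case, all spaces of curves and maps below are tacitly replaced by the induced double covers.

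\subsection{Moduli spaces of real maps}

Let $J$ be an $\omega$-tame almost complex structure with $\phi^*J=-J$. A \textsf{real Ruan-Tian perturbation} on $U_I$ is a smooth family of complex antilinear maps $\nu_I(z,x)$ from the vertical tangent line of $U_I$ at~$z$ to $T_xX$, which vanishes near the nodes and intertwines the involutions \cite[Section~3.1]{Z}. At singular points, smooth means the restriction of a smooth object on an ambient manifold.

Let $\cH_I$ be the space of pairs $h=(J,\nu)$, where $\nu$ is a collection of such perturbations $\nu_{I'}$, one for each $I'\subset I$. We identify $\nu$ with the sum of their pullbacks to~$U_I$. The space $\cH_I$ is connected and locally path-connected, and $\cH_{I'}\subset\cH_I$ if $I'\subset I$. Let $\cH_I^\circ\subset\cH_I$ be the subspace on which $J$ is $\omega$-compatible and only the term $\nu_I$ is present. Thus $\cH_\emptyset^\circ$ is the parameter space of \cite{Z}.

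For $h\in\cH_I$, let $\ov\fM_I(h)$ be the moduli space of stable real degree~$B$ $h$-maps. An element $\u$ consists of a marked real nodal curve~$\Sigma$, a map $u_U\colon\Sigma\to U_I$ identifying its stabilization with a fiber, and a real map $u\colon\Sigma\to X$ such that
\[\dbar_Ju=\nu(u_U,u)\circ du_U\]
and $\Aut(\u)$ is finite. A \textsf{bubble} is a component contracted by $u_U$ on which $u$ is not constant; it is a $J$-holomorphic sphere. The domain is stable exactly when there are no bubbles. We denote by
\[\fM_I^\reg(h)\subset\fM_I(h)\subset\fM_I^\st(h)\subset\ov\fM_I(h)\]
the open subsets of transversally cut out maps from smooth domains, of maps from smooth domains, and of maps from stable domains. Stabilization and evaluation, using only the first $l$ pairs, define $f\colon\ov\fM_I(h)\to Y$. If $h\in\cH_I$ and $K$ is disjoint from~$I$, there is a forgetful map $\ov\fM_{I\sqcup K}(h)\to\ov\fM_I(h)$.

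We use four standard facts. They also hold for families of $h$ parametrized by a manifold, with the dimensions increased accordingly.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item \emph{Compactness.} The union of the spaces $\ov\fM_I(h)$ is metrizable and proper over~$\cH_I$. This is Gromov compactness for the graphs $(u_U,u)$; see \cite{RT2} and \cite[Section~4]{IP1}.

\item \emph{Transversality.} Call $h$ \textsf{regular} if, for each $e$, the maps in $\fM_I^\st(h)$ with $e$ nodes are cut out transversally. They then form a manifold of dimension $d_I-e$. The regular elements form Baire subsets of $\cH_I$ and of~$\cH_I^\circ$. A family can be approximated by regular families, without changing it on a closed set near which it is already regular. This holds because the variations of $\nu_I$ supported over a small disk in each component and over its conjugate span the cokernel \cite[Lemmas~4.1,~4.2]{Z}. The other terms of $\nu$ affect only the zeroth-order part of the linearization.

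\item \emph{Gluing at one real node.} Near a one-nodal map in $\fM_I^\st(h)$ that is cut out transversally in its stratum, the moduli space is homeomorphic to the product of the stratum with a neighborhood of~$0$ in \eqref{book_e}, compatibly with~$\zeta$. See \cite[Section~3]{LT} and \cite[Chapter~10]{MS}, and \cite{Liu} and \cite[Section~4]{Z} for real maps.

\item \emph{Orientations.} A real orientation on $X$ orients $\fM_I^\reg(h)$, continuously in~$h$. In (S3), a ray with $\zeta^m>0$ and a ray with $\zeta^m<0$ induce opposite orientations on the one-nodal stratum. Forgetting pairs preserves the orientations if the fibers are oriented by the points~$z_i^+$. See \cite[Theorem~1.3 and Section~2]{GZ}.
\end{enumerate}

By (S1) and the continuity of \v{C}ech cohomology, every class on $\ov\fM_I(h)$ \textsf{extends} to the union of the moduli spaces over a neighborhood of~$h$. Two extensions agree over a smaller neighborhood. A compactly supported class on $\fM_I^\st(h)$ extends in the same way, as a class relative to the closed set of maps with unstable domains. Vector bundles and their sections extend as well.

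\section{Real Ruan-Tian cycles}\label{main_sec}

\subsection{Main statements}

\begin{dfn}\label{rep_dfn}
Let $M$ be an oriented $d$-manifold and $R=\Z$ or~$\Q$. A map $f\colon M\to Y$ \textsf{represents} $A\in H_d(Y;R)$ if there is a compact set $\Omega\subset Y$ of dimension at most $d-1$ such that $f$ is proper over $Y-\Omega$ and
\[f_*\big[M-f^{-1}(\Omega)\big]=A|_{Y-\Omega}\in H_d^{\rm BM}(Y-\Omega;R).\]
\end{dfn}

Since $H_d^{\rm BM}(\Omega;R)=0$, a map represents at most one class. For $R=\Q$, the condition says that $\lr{a,A}=\int_Mf^*a$ for all $a\in H_c^d(Y-\Omega)$. A cycle of complementary dimension in general position misses~$\Omega$, and its intersection number with~$A$ is the signed count of its preimages in~$M$. A pseudocycle represents its usual homology class.

\begin{thm}\label{gen_thm}
Let $(X,\omega,\phi)$ be a compact real symplectic manifold with a real orientation. There is a class $\GW\in H_d(Y;\Q)$, invariant under deformations of~$\omega$, with the following property. For every cover~$p$ and every $(J_0,0)\in\cH_\emptyset^\circ$, let the finite set~$K$, the bundle~$E$ of rank~$|K|$ over $\ov\fM_K(J_0,0)$, and the integer $\kappa>0$ be as in \eqref{E_e}. Extend $E$ to the nearby moduli spaces. Then for every regular $h\in\cH_K^\circ$ sufficiently close to $(J_0,0)$,
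\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $E$ has a continuous section $\fs$ over $\ov\fM_K(h)$ which vanishes only at maps with stable domains, and which is smooth and transverse to zero on each stratum of $\fM_K^\st(h)$;
\item for every such $\fs$, the map $f\colon\fs^{-1}(0)\cap\fM_K(h)\to Y$ represents $\kappa\,(\deg p)\,\GW$.
\end{enumerate}
\end{thm}

The codimension-one part of the boundary of this cycle consists only of transversally cut out one-nodal maps, as in \cite{Z}.

\begin{thm}\label{sp_thm}
Suppose in addition that $n\ge2$ and $(X,\omega)$ is semi-positive. For all $h$ in a Baire subset of $\cH_\emptyset^\circ$, the map $f\colon\fM_\emptyset(h)\to Y$ represents an integral class, whose image in $H_d(Y;\Q)$ is $(\deg p)\,\GW$. If $n$ is odd or $n=2$, the integral class itself is independent of~$h$.
\end{thm}

The case $n=1$ is already covered by \cite{Z}. For even $n\ge4$, we assert independence of~$h$ only over~$\Q$.

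Following \cite{Z}, let $\fM^\star(h)\subset\ov\fM_\emptyset(h)$ consist of the maps with at most one node and no multiply covered bubble. Its \textsf{limit set} consists of the limits of $f(\u_i)$ for sequences $\u_i$ with no subsequence converging in $\fM^\star(h)$. The pseudocycle property requires this set to be covered by the smooth image of a manifold of dimension $d-2$.

\begin{thm}\label{wall_thm}
Let $n=3$. Suppose $X$ contains an embedded $\phi$-invariant symplectic sphere~$C$ with $C\cap X^\phi\ne\emptyset$ and $c_1([C])=0$. Let $g=0$, $l=2$, $B=2[C]$, and $p=\mathrm{id}$. There is a nonempty open subset of $\cH_\emptyset^\circ$ such that $f\colon\fM^\star(h)\to Y$ is not a pseudocycle for any regular $h$ in this subset.
\end{thm}

The Fermat quintic in $\P^4$ with the standard conjugation contains the real line $\{[a,-a,b,-b,0]\}$, and it is real-orientable by \cite[Proposition~2.1]{GZ}. Both Theorems~\ref{sp_thm} and~\ref{wall_thm} apply to it.

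\subsection{Three propositions}

Let $h\in\cH_I$, and let $K$ be a finite set disjoint from~$I$. Denote by $\cC_K(h)\to\ov\fM_I(h)$ the $|K|$-fold iterated universal curve. Its points are maps $\u\in\ov\fM_I(h)$ with additional marked points $z_i$, $i\in K$. No conjugate points are added, and constant spheres are inserted as usual when points collide or reach a node. The fiber over a map $\u$ with domain $\Sigma$ is $\Sigma[K]/\Aut(\u)$, where $\Sigma[K]$ is a projective variety of complex dimension~$|K|$.

Let $\cC_K^\st(h)$ be the open subset where the domain, with its additional points, is stable. Forgetting the points $z_i^-$, $i\in K$, defines a map
\begin{equation}\label{half_e}
\ov\fM_{I\sqcup K}(h)\lra\cC_K(h).
\end{equation}
Adding marked points to a stable domain leaves it stable. Hence the preimage of $\cC_K^\st(h)$ lies in $\fM_{I\sqcup K}^\st(h)$. We omit pullbacks by \eqref{half_e} and by forgetful maps from the notation.

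A class $\theta\in H^{2|K|}(\cC_K(h))$ has \textsf{degree}~$\kappa$ if it pairs to $\kappa$ with the fundamental class of every $\Sigma[K]$, that is, with the sum of the irreducible components. These varieties form flat families over the versal deformations of the domains, so the pairing is locally constant. Thus the degree is preserved when $\theta$ is extended to nearby~$h$. It is also preserved when $I$ is enlarged and $\theta$ is pulled back. Indeed, the induced map between the varieties $\Sigma[K]$ takes the fundamental class to the fundamental class.

\begin{prp}\label{sec_prp}
For every $h\in\cH_I$ there exist a finite set~$K$, a sum $E$ of $|K|$ complex line bundles over $\cC_K(h)$ whose Euler class has a positive degree~$\kappa$, and a continuous section of~$E$ all of whose zeros lie in $\cC_K^\st(h)$.
\end{prp}

A \textsf{stabilizer} for $h$ is a class $\Lambda\in H_c^{2|K|}(\cC_K^\st(h))$ whose image $\ov\Lambda$ in $H^{2|K|}(\cC_K(h))$ has degree~1. The Euler class of~$E$, localized by the section and divided by~$\kappa$, is a stabilizer.

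\begin{prp}\label{vir_prp}
There is a unique collection of linear maps
\[\lr{\,\cdot\,}_{I,h}\colon H^{d_I}\big(\ov\fM_I(h)\big)\lra\Q,\]
for all $I$ and all $h\in\cH_I$, with the following properties.
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item If $a$ is the image of $b\in H_c^{d_I}(\fM_I^\reg(h))$, then $\lr{a}_{I,h}$ is the integral of $b$ over this oriented manifold.
\item If $a$ is defined over an open subset of $\cH_I$, then $\lr{a}_{I,h}$ is locally constant in~$h$.
\item If $h\in\cH_I$ and $\theta\in H^{2|K|}(\cC_K(h))$ has degree $\kappa$, then $\lr{a\cup\theta}_{I\sqcup K,h}=\kappa\lr{a}_{I,h}$.
\end{enumerate}
\end{prp}

\begin{rmk}\label{loop_rmk}
Both propositions hold for a smooth loop in $\cH_I$ in place of~$h$, with $d_I$ replaced by $d_I+1$. The proofs are unchanged, since (S1)--(S4) hold for families.
\end{rmk}

\begin{prp}\label{dim_prp}
Suppose $n\ge2$ and $(X,\omega)$ is semi-positive. There is a Baire set of regular $h\in\cH_\emptyset^\circ$ for which
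\[\dim f\big(\ov\fM_\emptyset(h)-\fM_\emptyset(h)\big)\le d-1.\]
If $X$ has a real orientation and $n$ is odd or $n=2$, then any two elements of this set lie on a regular loop, equal to each of them on an arc, for which the image of the nodal maps in $Y\times S^1$ has dimension at most~$d$.
\end{prp}

\subsection{Proofs of Theorems~\ref{gen_thm} and~\ref{sp_thm}}

\begin{proof}[Proof of Theorem~\ref{gen_thm}]
Define $\GW$ by
\begin{equation}\label{GW_e}
\lr{a,\GW}=\frac1{\deg p}\lr{f^*a}_{\emptyset,h}\qquad\forall\,a\in H^d(Y).
\end{equation}
By (V2), this is independent of $h\in\cH_\emptyset$. The form $\omega$ enters only through compactness, and nearby forms tame a common~$J$. Hence $\GW$ is invariant under deformations of~$\omega$.

We next check independence of~$p$. Two covers are dominated by the normalization of their fiber product. It thus suffices to compare $p$ with a cover $p\circ q$, using the pullback of~$h$. A stabilizer pulls back under $q$ to a stabilizer. By (V3), we only need to show that $q^*$ multiplies $\lr{b}_{K,h}$ by $\deg q$ when $b\in H_c^{d_K}(\fM_K^\st(h))$. By (V2), we may assume that $h\in\cH_K$ is regular. The nodal strata then have dimension less than~$d_K$, so $b$ comes from $H_c^{d_K}(\fM_K(h))$. Over this manifold, $q$ is an orientation-preserving covering of degree $\deg q$, and (V1) gives the claim.

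(1) Apply Proposition~\ref{sec_prp} to $h_0=(J_0,0)\in\cH_\emptyset$. Pull $E$ and its section back by \eqref{half_e}, and extend them over a connected neighborhood of $h_0$ in~$\cH_K$. By (S1), the section vanishes only at stable domains if $h$ is close to~$h_0$.

For regular~$h$, we modify the section on the strata of $\fM_K^\st(h)$ in order of decreasing number of nodes. On the stratum with $e$ nodes, choose a smooth structure on~$E$ and a correction, tending to zero at infinity, which makes the section smooth and transverse. Extend the correction by zero to the deeper strata and to the unstable locus, and then to $\ov\fM_K(h)$ by Tietze's theorem. Each step preserves the results of the preceding ones.

(2) The zeros of $\fs$ with $e$ nodes form a manifold of dimension $d-e$. The image $\Omega$ of the nodal zeros is therefore compact of dimension at most $d-1$. Let $Z=\fs^{-1}(0)\cap\fM_K(h)$ and $a\in H_c^d(Y-\Omega)$. The product of $f^*a$ with the Euler class of $E$ localized by $\fs$ has compact support in $\fM_K(h)$. By (V1), (V2), and (V3), in this order,
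\[\int_Zf^*a=\lr{f^*a\cup e(E)}_{K,h}=\lr{f^*a\cup e(E)}_{K,h_0}=\kappa\lr{f^*a}_{\emptyset,h_0}.\]
By \eqref{GW_e}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sp_thm}]
Let $h$ be as in Proposition~\ref{dim_prp}, and let $\Omega$ be the image of the nodal maps. For $a\in H_c^d(Y-\Omega)$, the class $f^*a$ has compact support in $\fM_\emptyset(h)=\fM_\emptyset^\reg(h)$. By (V1) and \eqref{GW_e}, the map $f$ represents $(\deg p)\GW$ over~$\Q$.

The obstruction to extending the integral class from $Y-\Omega$ to $Y$ is its boundary in $H_{d-1}^{\rm BM}(\Omega;\Z)$. Since $H^d(\Omega;\Z)=0$, the universal coefficient theorem identifies this group with $\mathrm{Hom}(H^{d-1}(\Omega;\Z),\Z)$. The obstruction vanishes over~$\Q$, so it vanishes. Thus $f$ represents an integral class.

If $n$ is odd or $n=2$, take a loop through $h_0$ and $h_1$ as in Proposition~\ref{dim_prp}. By Remark~\ref{loop_rmk} and the argument just given, its space of maps from smooth domains represents a class in $H_{d+1}(Y\times S^1;\Z)$. Write the component of this class in $H_d(Y;\Z)\otimes H_1(S^1;\Z)$ as $A\otimes[S^1]$. Restricting to the two arcs on which the loop is constant shows that both $\fM_\emptyset(h_0)$ and $\fM_\emptyset(h_1)$ represent~$A$.
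\end{proof}

\section{Stabilization by marked points}\label{stab_sec}

\subsection{Proof of Proposition~\ref{sec_prp}}

Choose an integral class represented by a closed 2-form taming~$J$, and a complex line bundle $L$ on $X$ whose Chern class is twice this class. Then $L$ has degree at least~2 on every bubble. Let $\mathcal K$ be the relative dualizing sheaf of $U_I$ twisted by all marked points. It has positive degree on every component of every fiber.

By compactness, the components of the maps in $\ov\fM_I(h)$ represent finitely many homology classes. For $N_0$ large, the line bundle
\[\cL=u^*L\otimes u_U^*\mathcal K^{\otimes N_0}\]
on the universal curve therefore has degree $\delta_v\ge0$ on every component $\Sigma_v$ of every domain. Moreover, $\delta_v\ge2$ if $\Sigma_v$ is a bubble. The total degree $\ell=\sum_v\delta_v$ does not depend on the map, and we may assume $\ell\ge1$.

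Write $\cC_i$ for $\cC_{\{1,\dots,i\}}(h)$. The projection $\cC_i\to\cC_{i-1}$ is a universal curve with sections $z_1,\dots,z_{i-1}$. Let $\cL_i$ be the pullback to $\cC_\ell$ of the bundle $\cL(-z_1-\dots-z_{i-1})$ on~$\cC_i$. These are orbibundles. By compactness, the orders of all groups $\Aut(\u)$ divide some integer~$m_0$. Hence
\[E_0=\cL_1^{\otimes m_0}\oplus\dots\oplus\cL_\ell^{\otimes m_0}\]
is an ordinary vector bundle on~$\cC_\ell$.

\begin{lmm}\label{fib_lmm}
The Euler class of $E_0$ has degree $m_0^\ell\,\ell!$. For each $\u\in\ov\fM_I(h)$, there is a continuous section $\fs_\u$ of $E_0$ over $\cC_\ell$ with no zero in the unstable part of the fiber over~$\u$.
\end{lmm}

\begin{proof}
Let $\Sigma$ be the domain of $\u$, and let $\Sigma[\ell]^\circ\subset\Sigma[\ell]$ be the space of $\ell$-tuples of distinct points of $\Sigma$ which are neither nodes nor marked points. Its complement is a subvariety of complex dimension less than~$\ell$. The irreducible components $F_\jmath$ of $\Sigma[\ell]$ are indexed by the functions $\jmath$ assigning a component of $\Sigma$ to each $i\in\{1,\dots,\ell\}$.

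Forgetting $z_\ell$ maps $F_\jmath$ onto a component of $\Sigma[\ell-1]$, with general fiber $\Sigma_{\jmath(\ell)}$. The degree of $\cL_\ell$ on this fiber is $\delta_{\jmath(\ell)}$ minus the number of earlier points on it. By the projection formula and induction,
\begin{equation}\label{fall_e}
\Big\langle\prod_{i=1}^\ell c_1(\cL_i),[F_\jmath]\Big\rangle
=\prod_v\delta_v(\delta_v-1)\cdots\big(\delta_v-|\jmath^{-1}(v)|+1\big).
\end{equation}
Since $\delta_v\ge0$, this vanishes if $|\jmath^{-1}(v)|>\delta_v$ for some~$v$. Since $\sum_v\delta_v=\ell$, it vanishes unless $|\jmath^{-1}(v)|=\delta_v$ for all~$v$. Call such $\jmath$ \textsf{balanced}. There are $\ell!/\prod_v\delta_v!$ balanced functions, and each contributes $\prod_v\delta_v!$. This proves the first claim.

Let $F'$ be the union of $\Sigma[\ell]-\Sigma[\ell]^\circ$ with the components $F_\jmath$ for unbalanced~$\jmath$. Outside $F'$, every bubble has at least one node and at least two new marked points, so the domain is stable. The subvariety $F'$ is $\Aut(\u)$-invariant, and $F'/\Aut(\u)$ is a compact complex variety of dimension at most~$\ell$. Its integral cohomology in degree $2\ell$ is free and is detected by the $\ell$-dimensional irreducible components. By \eqref{fall_e}, the Euler class of $E_0$ vanishes on it.

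On a complex of real dimension at most $2\ell$, the Euler class is the only obstruction to a nowhere zero section of an oriented bundle of real rank~$2\ell$. Choose such a section on $F'/\Aut(\u)$, and extend it to $\cC_\ell$ by Tietze's theorem.
\end{proof}

The zeros of $\fs_\u$ in $\cC_\ell-\cC_\ell^\st$ form a compact set. Its image in $\ov\fM_I(h)$ is closed and misses~$\u$; let $V_\u$ be the complement. Choose $\u_1,\dots,\u_N$ so that the sets $V_{\u_j}$ cover $\ov\fM_I(h)$. Define
\begin{equation}\label{E_e}
K=\{1,\dots,N\}\times\{1,\dots,\ell\},\qquad
E=\bigoplus_{j=1}^N\pi_j^*E_0,\qquad \kappa=(m_0^\ell\,\ell!)^N,
\end{equation}
where $\pi_j\colon\cC_K(h)\to\cC_\ell$ retains the $j$-th group of $\ell$ points. The map $\Sigma[K]\to\Sigma[\ell]^N$ is birational, so $e(E)$ has degree~$\kappa$.

Consider the section $(\pi_j^*\fs_{\u_j})_j$ of $E$ at a point $\xi\notin\cC_K^\st(h)$. Every $\pi_j(\xi)$ has unstable domain. The image of $\xi$ in $\ov\fM_I(h)$ lies in some $V_{\u_j}$, and the $j$-th component of the section is then nonzero at~$\xi$. This proves Proposition~\ref{sec_prp}.\qed

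\subsection{Proof of Proposition~\ref{vir_prp}}

\noindent\emph{Step 1: integration over the stable domains.} We construct linear maps
\[\int_{I,h}\colon H_c^{d_I}\big(\fM_I^\st(h)\big)\lra\Q\]
which are locally constant in $h$ and which restrict to ordinary integration on $H_c^{d_I}(\fM_I^\reg(h))$.

Suppose first that $h$ is regular, and let $\mathfrak N$ be the one-nodal stratum. The maps with at least two nodes form a closed subset of dimension at most $d_I-2$. There is thus an exact sequence
\[H_c^{d_I-1}(\mathfrak N)\lra H_c^{d_I}\big(\fM_I(h)\big)\lra H_c^{d_I}\big(\fM_I^\st(h)\big)\lra0.\]
By (S3) and (S4), $m$ sheets of $\fM_I(h)$ approach $\mathfrak N$ from each side, and the two sides induce opposite orientations. Hence integration over $\fM_I(h)$ vanishes on the image of the first map. It descends to define $\int_{I,h}$.

Now let $h_t$, $t\in\R$, be a regular path which equals a regular $h_0$ for $t\le0$ and a regular $h_1$ for $t\ge1$. The same argument defines integration in degree $d_I+1$ on the stable locus of the parametrized moduli space. Let $b$ be a class of degree $d_I$ on that moduli space relative to the unstable locus, and let $\delta$ generate $H_c^1(\R)$. Integrate $b\cup\delta$, first with $\delta$ supported in $t<0$ and then with $\delta$ supported in $t>1$. This gives $\int_{I,h_0}b=\int_{I,h_1}b$.

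For arbitrary $h$, extend $b$ over a path-connected neighborhood of~$h$. By (S2) and the last paragraph, $\int_{I,h'}b$ has the same value for all regular $h'$ in this neighborhood. Define $\int_{I,h}b$ to be this value. It is locally constant by construction. By the implicit function theorem, the family of moduli spaces is a product near each point of $\fM_I^\reg(h)$. Thus $\int_{I,h}$ is ordinary integration on classes supported there.

\medskip\noindent\emph{Step 2: a projection formula.} Let $h\in\cH_I$, let $b\in H_c^{d_I}(\fM_I^\st(h))$, and let $\theta\in H^{2|K|}(\cC_K(h))$ have degree~$\kappa$. Then $b\cup\theta$ has compact support in $\fM_{I\sqcup K}^\st(h)$. We claim that
\begin{equation}\label{proj_e}
\int_{I\sqcup K,h}b\cup\theta=\kappa\int_{I,h}b.
\end{equation}
Extend $b$ and $\theta$. Both sides are locally constant as $h$ varies in~$\cH_I$, so we may assume that $h$ is regular in~$\cH_I$. By the exact sequence above, we may then assume that $b$ is the class of a point in a small ball $O\subset\fM_I(h)$.

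Over $O$, the space $\cC_K(h)$ is a fiber bundle whose fibers $\Sigma[K]$ are closed connected oriented manifolds. Hence $b\cup\theta$ is $\kappa$ times the class of any one point of $\cC_K(h)|_O$. Choose this point so that the $z_i$, their conjugates, and the original marked points are all distinct. Over a neighborhood of it, \eqref{half_e} is a homeomorphism whose source lies in $\fM_{I\sqcup K}^\reg(h)$. It preserves orientations by~(S4). Step~1 now gives \eqref{proj_e}.

\medskip\noindent\emph{Step 3: the definition.} Choose a stabilizer $\Lambda$ for $h$, with label set~$K$, and set
\[\lr{a}_{I,h}=\int_{I\sqcup K,h}a\cup\Lambda.\]
Let $\Lambda'$ be another stabilizer. After relabeling, its set $K'$ is disjoint from~$K$. The classes $\Lambda\cup\ov{\Lambda'}$ and $\ov\Lambda\cup\Lambda'$ agree in $H_c^*(\fM^\st_{I\sqcup K\sqcup K'}(h))$, since both are images of $\Lambda\cup\Lambda'$. Two applications of \eqref{proj_e} give
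\[\int_{I\sqcup K,h}a\cup\Lambda=\int_{I\sqcup K\sqcup K',h}a\cup\Lambda\cup\Lambda'=\int_{I\sqcup K',h}a\cup\Lambda'.\]
Thus $\lr{a}_{I,h}$ is well defined.

If $a$ is the image of $b\in H_c^{d_I}(\fM_I^\st(h))$, then $a\cup\Lambda=b\cup\ov\Lambda$. So $\lr{a}_{I,h}=\int_{I,h}b$ by \eqref{proj_e}, and (V1) follows. A stabilizer extends to a stabilizer for all nearby elements of~$\cH_I$, which gives~(V2). For (V3), take a stabilizer $\Lambda$ for $h\in\cH_I$ with labels $K'$ disjoint from~$K$. Its pullback is a stabilizer for $h\in\cH_{I\sqcup K}$. Apply \eqref{proj_e} to $b=a\cup\Lambda$ and~$\theta$.

Finally, consider any collection satisfying (V1)--(V3). By (V3) with $\theta=\ov\Lambda$, it is determined by its values on classes supported on the stable domains. By (V2), it suffices to know these for regular~$h$. They then come from $\fM_I^\reg(h)$, so (V1) determines them.\qed

\section{Multiply covered bubbles}\label{mc_sec}

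\subsection{Proof of Proposition~\ref{dim_prp}}

For generic $J$, the simple real spheres in a class $A$ form a manifold of dimension $c_1(A)+n-3$. The simple spheres whose images are not $\phi$-invariant form a manifold of twice this dimension. Along a generic loop, both dimensions increase by one; see \cite[Section~3.5]{Z}. Thus every sphere of a generic~$J$ covers a simple sphere with $c_1\ge3-n$, and semi-positivity gives $c_1\ge0$.

Along a generic loop, the only new possibility is a real sphere with $c_1=2-n$. This cannot occur for odd~$n$, because $c_1$ is even. For $n=2$, it has $c_1=0$. In all cases under consideration, we may therefore assume that
\begin{equation}\label{pos_e}
c_1\ge0\quad\text{on every $J$-holomorphic sphere that occurs.}
\end{equation}

Let $\u\in\ov\fM_\emptyset(h)$ have a nodal domain. Let $e$ be the number of nodes of its stabilization, and let $\Sigma_0$ be the normalization of the stabilization. Suppose the bubbles have $r$ distinct images; then $e+r\ge1$. Parametrize these images simply by a disjoint union $P$ of $r$ spheres. There is a unique antiholomorphic involution on $P$ making the parametrization real, and every bubble factors uniquely through~$P$. Let $B'$ be the degree of the resulting map on $\Sigma_0\sqcup P$. By \eqref{pos_e}, $c_1(B-B')\ge0$.

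Let $F\subset\Sigma_0\sqcup P$ consist of the marked and nodal points of the uncontracted components of the domain, together with the images in $P$ of the marked and nodal points of the bubbles. Consider the equivalence relation on $F$ generated by the nodes and by the connected unions of constant contracted components. Each of the $2l$ marked points of $\u$ determines an equivalence class. Discard every point of $F\cap P$ which forms a class by itself and is not determined by a marked point. Let $Q$ be the set of remaining classes.

Every one-element class is now determined by a marked point, so
\begin{equation}\label{ineq1_e}
|F|+2l-2|Q|\ge0.
\end{equation}
We also have
\begin{equation}\label{ineq2_e}
k\equiv|F|-|Q|-e-r\ge0.
\end{equation}
To see this, form a graph whose vertices are the points of $F\cap\Sigma_0$ and the $r$ spheres. A spanning tree for each class in $Q$ gives $|F|-|Q|$ edges in total. In this graph, each sphere is connected to a point of $F\cap\Sigma_0$, and the two branches of each of the $e$ nodes are connected to each other. There are thus at most $|F\cap\Sigma_0|-e$ components, and so at least $e+r$ edges.

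We have associated with $\u$ a real map on $\Sigma_0\sqcup P$. It solves the perturbed equation on $\Sigma_0$, is simple with distinct images on~$P$, and is constant on each class in~$Q$. Together with the discrete data above, it determines $f(\u)$ smoothly. By \cite[Lemmas~4.1,~4.2]{Z}, the variations of $\nu$ on $\Sigma_0$ and of $J$ near the spheres span the cokernel of the linearization, even when the latter is restricted to vector fields vanishing on~$F$. For generic~$h$, such maps of each of the countably many types therefore form a manifold. Its dimension is
\begin{align*}
&(3g-3+2l-e)+\big(c_1(B')+n(1-g+e)+r(n-3)\big)\\
&\qquad+\big(|F|-2e-2l\big)-n\big(|F|-|Q|\big).
\end{align*}
The four terms account for the stable curve, the maps, the freely moving points of~$F$, and the incidence conditions. Rearranging, we find that this dimension equals
\[d-(e+r)-c_1(B-B')-(n-2)k-\big(|F|+2l-2|Q|\big).\]
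By \eqref{ineq1_e}, \eqref{ineq2_e}, and $n\ge2$, it is at most $d-(e+r)\le d-1$. Along a generic loop, which can be kept constant near two given generic elements, it is larger by one.\qed

\subsection{Proof of Theorem~\ref{wall_thm}}

Here $d=4$. We exhibit an explicit arc of smooth curves which ends at a double cover, and we then show that such an end persists under perturbation.

\medskip\noindent\emph{The model.} Real bundle pairs over $\P^1$ with its standard conjugation are classified by rank and degree \cite{BHH}. By the equivariant symplectic neighborhood theorem, there is a compatible real $J_0$ for which a neighborhood of $C$ is a neighborhood of the zero section in $\mathcal O_{\P^1}(-1)^{\oplus2}$, with the standard conjugation. We use the coordinates $(c,y)\in\C\times\C^2$ on this bundle, and $(1/c,cy)$ near $c=\infty$.

For $a\in\R$ and $\Re\alpha>0$, consider the real double cover
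\[\varrho_{a,\alpha}(w)=a+\frac{\alpha}{w-i}+\frac{\bar\alpha}{w+i}.\]
Let $b\colon\C-\{0\}\to\C^2$ be smooth and compactly supported, with $b(\bar c)=\ov{b(c)}$. For small~$a$, let $\Xi_{a,\alpha}$ be the solution of $\partial_{\bar w}\Xi=b\circ\varrho_{a,\alpha}$ that vanishes at~$\infty$. It satisfies $\Xi(\bar w)=\ov{\Xi(w)}$, and the Cauchy formula gives
\[\Theta(a,\alpha)\equiv\Im\Xi_{a,\alpha}(i)=-\frac1\pi\int_\C\frac{b(\varrho_{a,\alpha}(w))}{1+w^2}\,dA(w)\in\R^2.\]

\begin{lmm}
One can choose $b$ and $\alpha_0$ so that $v\equiv-\Theta(0,\alpha_0)$ is nonzero and $\partial_\alpha\Theta(0,\alpha_0)$ is invertible.
\end{lmm}

\begin{proof}
Each component of $\Theta(0,\alpha)$ is the pairing of the corresponding component of $b$ with a distribution $T_\alpha$ on $\C-\{0\}$. Its density is a constant multiple of the sum of $(1+w^2)^{-1}|\varrho_{0,\alpha}'(w)|^{-2}$ over the preimages~$w$. This density is singular exactly at the critical values $-\Im\alpha\pm|\alpha|$, which determine~$\alpha$. Every test function is a complex combination of two that commute with conjugation. So the real-valued functions $\alpha\mapsto\lr{T_\alpha,b_1}$, with $b_1$ commuting with conjugation, separate points.

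One of these functions has nonzero differential on an open set. If the differentials of all the others were proportional to it there, they would all be constant on its level curves, which is impossible. Hence two of them have independent differentials at some point. Take the two test functions as the components of~$b$. Moving the point slightly makes $\Theta$ nonzero.
\end{proof}

Near a point of $\R\ov\cM_{0,2}$, write the curves as $\P^1$ with the involution $z\mapsto\bar z$ and the marked points $\pm3i$ and $\pm si$, with $s$ near~4. Let $y_0(z)=\chi(|z|)\,vz$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. After scaling $b$, the values $(0,y_0(z))$ lie in the model neighborhood.

Let $\u_\alpha$ be the one-nodal map with $s=4$, main component $z\mapsto(0,y_0(z))$, and bubble $w\mapsto(\varrho_{0,\alpha}(w),0)$. The node joins $z=0$ to $w=\infty$. Choose a real perturbation $\nu_0$ which near the graph of $\u_{\alpha_0}$ equals
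\[\Big(0,\ \big(b(c)+\partial_{\bar z}y_0(z)\big)\,d\bar z\Big),\]
and let $h_0=(J_0,\nu_0)$. On a neighborhood of $f(\u_{\alpha_0})$ in~$Y$, define the $\R^3$-valued function
\[G=\big(s-4,\ \Re c(3i),\ v\cdot\Re y(3i)\big).\]

The $c$-component of an $h_0$-map near $\u_{\alpha_0}$ is holomorphic. The maps from smooth domains are thus given by
\[c(z)=\varrho_{a,\alpha}\Big(\frac{z-x}t\Big),\qquad y(z)=k+y_0(z)+t\,\Xi_{a,\alpha}\Big(\frac{z-x}t\Big),\]
with $a,x$ and $t\ne0$ small and real, $\alpha$ near $\alpha_0$, and $k\in\R^2$. The function $y$ must vanish at the poles $x\pm it$ of~$c$. The real and imaginary parts of this condition are
\begin{equation}\label{obs_e}
k=-vx-t\Re\Xi_{a,\alpha}(i),\qquad t\big(v+\Theta(a,\alpha)\big)=0.
\end{equation}
After eliminating $k$, the function $G$ extends smoothly to $t=0$, where it equals $(s-4,a,-|v|^2x)$. By the implicit function theorem, the equations $G=0$ and $\Theta=-v$ determine $(s,a,x,\alpha)$ as functions of~$t$. The smooth $h_0$-maps near $\u_{\alpha_0}$ with $G=0$ therefore form a curve $\gamma(t)$, $t\ne0$, which converges to $\u_{\alpha_0}$ as $t\to0$.

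Each $\gamma(t)$ is a transverse solution of the Cauchy-Riemann equation together with $G=0$. Indeed, the tangential linearized operator is onto, the normal one has a two-dimensional cokernel, and the second equation in \eqref{obs_e} is the obstruction in that cokernel. Its derivative in $\alpha$ is invertible.

The nodal $h_0$-maps near $\u_{\alpha_0}$ have main component $(a,y_0-vx)$ and bubble $(\varrho_{a,\alpha},0)$ attached at $z=x$. Those with $G=0$ are the maps~$\u_\alpha$.

\begin{lmm}\label{neck_lmm}
Let $h_j\to h_0$, and let $\u_j$ be $h_j$-maps converging to a nodal $h_0$-map $\u$ near $\u_{\alpha_0}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If the $\u_j$ are nodal, their bubbles are double covers for all large~$j$.
\item If the $\u_j$ have smooth domains and $\u=\u_\alpha$, then $\Theta(0,\alpha)=-v$.
\end{enumerate}
\end{lmm}

\begin{proof}
The sphere $C$ is regular, so it deforms to a real $J_j$-holomorphic sphere. After applying real diffeomorphisms converging to the identity, we may assume that $J_j=J_0$ on $TX|_C$. In either chart, the normal component $y_j$ of $u_j$ then satisfies
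\begin{equation}\label{norm_e}
\partial_{\bar z}y_j=\nu_j^\perp(z,u_j)+O\big(\epsilon_j|y_j||du_j|\big).
\end{equation}
Here $\nu_j^\perp$ is the normal component of $\nu_j(\partial/\partial\Re z)$, and $\epsilon_j\to0$ bounds the $C^1$-distance from $h_j$ to~$h_0$. Below, $C_0$ denotes constants independent of~$j$.

(1) On a bubble, \eqref{norm_e} holds without the term $\nu_j^\perp$. If $y_j\not\equiv0$ along a subsequence, then a further subsequence of $y_j/\sup|y_j|$ converges to a nonzero holomorphic section of $\mathcal O_{\P^1}(-2)^{\oplus2}$. This is impossible. So the bubbles lie in~$C$, and they have degree~2.

(2) The $c$-component of $u_j$ has two poles $x_j\pm it_j$, labeled so that $u_j(x_j+t_jw)$ converges to $(\varrho_{0,\alpha}(w),0)$. Translate $z$ by $x_j$, which tends to~0. Fix $R$ large and $\delta$ small, and consider the necks
\[N_j=\{R|t_j|\le|z|\le\delta\}.\]
Their graphs lie in a convex neighborhood of the origin on which $\nu_0=0$. By the exponential decay on annuli of small energy \cite[Lemma~4.7.3]{MS}, applied to the graphs, there exist $\vartheta\in(0,1)$ and points $q_j\in X$ such that
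\[|z||du_j(z)|+|u_j(z)-q_j|\le C_0\,\mathsf e(z)\quad\text{on }N_j,\qquad \mathsf e(z)=|z|^\vartheta+|t_j/z|^\vartheta.\]
Set
\[\beta_j=\nu_j^\perp(0,q_j),\qquad \psi_j=\frac{y_j-\beta_j\bar z}{z},\qquad M_j=\sup_{N_j}\frac{|y_j|}{|z|}.\]
Then $\beta_j\to0$, and \eqref{norm_e} gives
\[|\partial_{\bar z}\psi_j|\le C_0\,\epsilon_j(1+M_j)\,\mathsf e(z)/|z|\qquad\text{on }N_j.\]
The integral $\int_{N_j}\mathsf e(z')|z'|^{-1}|z-z'|^{-1}dA(z')$ is bounded uniformly in $z$ and~$j$. To see this, split it at $|z'|=|z|/2$ and $|z'|=2|z|$, and use the bounds on $\mathsf e$ and on $\int\mathsf e(\rho)\,d\rho/\rho$. By the Cauchy formula,
\begin{equation}\label{hol_e}
\psi_j=(\text{a holomorphic function on }N_j)+O\big(\epsilon_j(1+M_j)\big).
\end{equation}
Let $\mu_j$ be the larger of $|t_j|$ and the supremum of the Hermitian norm of $y_j$ on $\{|z|\le R|t_j|\}$. By \eqref{hol_e} and the maximum principle, $M_j\le C_0\mu_j/|t_j|$ for large~$j$.

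The sections $y_j(t_jw)/\mu_j$ are thus bounded for $|w|\le R$ and are $O(|w|)$ on the necks, uniformly in~$j$. Pass to a subsequence so that $t_j/\mu_j\to\eta$. By \eqref{norm_e} and elliptic estimates, a further subsequence converges locally uniformly to a real section $y_\infty$ along $\varrho_{0,\alpha}$ with
\[\partial_{\bar w}y_\infty=\eta\,b\circ\varrho_{0,\alpha},\qquad y_\infty(w)=O(|w|).\]
In the coordinate $y$, it vanishes at $\pm i$. Therefore
\[y_\infty=k'+v'w+\eta\,\Xi_{0,\alpha},\qquad k'=-\eta\Re\Xi_{0,\alpha}(i),\qquad v'=-\eta\,\Theta(0,\alpha).\]
If $\eta=0$, then $y_\infty=0$. But in that case $\mu_j>|t_j|$ for large~$j$, so $y_\infty$ has supremum norm~1 on $\{|w|\le R\}$. Hence $\eta\ne0$, and $M_j$ is bounded.

By \eqref{hol_e}, the mean values of $\psi_j$ on the two boundary circles of $N_j$ now differ by~$o(1)$. On the outer circle, the mean tends to~$v$. On the inner circle, it tends to $v'/\eta=-\Theta(0,\alpha)$, since $\Xi_{0,\alpha}$ is holomorphic for $|w|\ge R$ and vanishes at~$\infty$.
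\end{proof}

\noindent\emph{Conclusion of the proof.} Suppose that regular elements $h_j\to h_0$ have limit sets $\Omega_j$ covered by smooth images of 2-manifolds. Then $G(\Omega_j)\subset\R^3$ has measure zero. By Sard's theorem, there are regular values $g_j\to0$ of $G\circ f$ on $\fM_\emptyset(h_j)$ with $g_j\notin G(\Omega_j)$.

Take a compact neighborhood $\cN$ of $\u_{\alpha_0}$ in the union of the moduli spaces for $h_0$ and the~$h_j$. Choose it so small that the above description of the $h_0$-maps applies, and that $\Theta(0,\cdot)$ is injective on the values of $\alpha$ that occur. On a smooth map in~$\cN$, let $t\ne0$ be the imaginary part of the pole of $c$ that corresponds to $w=i$. Setting $t=0$ on the nodal maps makes $t$ continuous. Choose $t_1>0$ so that $\gamma((0,t_1])$ lies in the interior of~$\cN$, and let
\[A_j=\big\{\u\in\cN\cap\fM_\emptyset(h_j):\ G(f(\u))=g_j,\ 0<t(\u)\le t_1\big\}.\]

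For large $j$, every nodal $h_j$-map in $\cN$ lies outside $\fM^\star(h_j)$, by Lemma~\ref{neck_lmm}(1). If such a map were in the closure of~$A_j$, then $g_j$ would lie in $G(\Omega_j)$. Hence $A_j$ is compact. By Lemma~\ref{neck_lmm}(2), the sets $A_j$ accumulate only on $\gamma((0,t_1])\cup\{\u_{\alpha_0}\}$. They therefore lie in the interior of $\cN$ for large~$j$.

Since $\gamma(t_1)$ is transverse, $A_j$ has exactly one point with $t=t_1$, and $t$ is a local coordinate there. Thus $A_j$ is a compact 1-manifold with exactly one boundary point, which is impossible. It follows that the pseudocycle property fails for every regular $h$ in some neighborhood of~$h_0$.\qed

\begin{thebibliography}{99}

\bibitem{BHH} I.~Biswas, J.~Huisman, and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math.\ Ann.\ 347 (2010).

\bibitem{BP} M.~Boggi and M.~Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math.\ 120 (2000).

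\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov-Witten theory}, J.~Symplectic Geom.\ 5 (2007).

\bibitem{ES} T.~Ekholm and V.~Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{GI} P.~Georgieva and E.~Ionel, \emph{Splitting formulas for the local real Gromov-Witten invariants}, arXiv:2005.05928.

\bibitem{GZ} P.~Georgieva and A.~Zinger, \emph{Real Gromov-Witten theory in all genera and real enumerative geometry: construction}, Ann.\ of Math.\ 188 (2018).

\bibitem{Ge} A.~Gerstenberger, \emph{Geometric transversality in higher genus Gromov-Witten theory}, arXiv:1309.1426.

\bibitem{Hi} A.~Hirschi, \emph{Properties of Gromov-Witten invariants defined via global Kuranishi charts}, arXiv:2312.03625.

\bibitem{IP1} E.~Ionel and T.~Parker, \emph{A natural Gromov-Witten virtual fundamental class}, arXiv:1302.3472.

\bibitem{IP2} E.~Ionel and T.~Parker, \emph{Thin compactifications and relative fundamental classes}, arXiv:1512.07894.

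\bibitem{LT} J.~Li and G.~Tian, \emph{Virtual moduli cycles and Gromov-Witten invariants of general symplectic manifolds}, alg-geom/9608032.

\bibitem{Liu} C.-C.~M.~Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov-Witten invariants for an $S^1$-equivariant pair}, math/0210257.

\bibitem{Ma} W.~Massey, \emph{Homology and Cohomology Theory}, Marcel Dekker, 1978.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-Holomorphic Curves and Symplectic Topology}, 2nd ed., AMS, 2012.

\bibitem{RT1} Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J.~Differential Geom.\ 42 (1995).

\bibitem{RT2} Y.~Ruan and G.~Tian, \emph{Higher genus symplectic invariants and sigma models coupled with gravity}, Invent.\ Math.\ 130 (1997).

\bibitem{Z2} A.~Zinger, \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}, Geom.\ Topol.\ 13 (2009).

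\bibitem{Z} A.~Zinger, \emph{Real Ruan-Tian perturbations}, arXiv:1701.01420.

\end{thebibliography}

\end{document}
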